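\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, latexsym, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\no}{\noindent}

\title{Curvature of the metric induced by the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\C^n$, $n>1$, be a smoothly bounded pseudoconvex domain, equipped with the $\La$-metric of Levenberg and Yamaguchi. Borah showed that if $D$ is strongly pseudoconvex, the holomorphic sectional curvature in normal directions tends to $-1/(n-1)$ at the boundary. We prove this in all directions, with the optimal rate and the optimal boundary regularity. We also prove the converse: if $D$ is not strongly pseudoconvex, the curvature is unbounded below. For normal directions we drop strong pseudoconvexity and find the exact range of possible boundary values, which is $[-1,1/9]$ in $\C^2$. The limit is still $-1/(n-1)$ at points of type at most four, but this fails for type six. Finally, the normalised Robin function is $C^{2n-1}$ up to the boundary, and the $\La$-metric of a worm domain is not complete.
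\end{abstract}

\maketitle

\section{Introduction}

\no Let $D\subset \C^n$, $n\ge 2$, be a smoothly bounded domain. Write $G(z,p)$ for the Green function of the Euclidean Laplacian on $D$, normalised so that $G(z,p)-|z-p|^{2-2n}$ is harmonic in $z$. The value $\La(p)<0$ of this difference at $z=p$ defines the Robin function of $D$. Levenberg and Yamaguchi \cite{LY} proved that $\log(-\La)$ is strictly plurisubharmonic when $D$ is pseudoconvex. The K\"ahler metric with components $g_{i\ov j}=\pa^2\log(-\La)/\pa z_i\pa\ov z_j$ is called the $\La$-metric. Its holomorphic sectional curvature is
\[
R(z,v)=\frac{R_{i\ov jk\ov l}\,v^i\ov v^jv^k\ov v^l}{(g_{i\ov j}v^i\ov v^j)^2},\qquad
R_{i\ov jk\ov l}=-\frac{\pa^2g_{i\ov j}}{\pa z_k\pa\ov z_l}+g^{p\ov q}\frac{\pa g_{i\ov q}}{\pa z_k}\frac{\pa g_{p\ov j}}{\pa\ov z_l}.
\]
For $z$ near $\pa D$, let $\pi(z)$ be the nearest boundary point and $\de=\de(z)=|z-\pi(z)|$. Let $v_N$ be the component of $v$ along the complex normal at $\pi(z)$, and let $R_N(z)$ be the curvature at $z$ in that normal direction.

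Suppose $D$ is strongly pseudoconvex. Borah and Verma \cite{BV} proved that $R_N\to-1/(n-1)$ along inner normals, and Borah \cite[Theorem 1.1]{B2} allowed arbitrary approach to the boundary. It is suggested in \cite{BV} that the same should hold in all directions, as it does for the Bergman metric by Klembeck's theorem \cite{Kl}. We confirm this, and show that it happens on no other domains.

\begin{thm}\label{T1}
For a $C^\infty$-smoothly bounded pseudoconvex domain $D\subset\C^n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is strongly pseudoconvex;
\item[(ii)] $R(z,v)\to-1/(n-1)$ as $z\to\pa D$, uniformly in $v\ne0$;
\item[(iii)] $R$ is bounded below on $D\times(\C^n\setminus\{0\})$.
\end{enumerate}
\end{thm}

\no By polarisation, (ii) gives the limit of the whole curvature tensor. The implication (i)$\Rightarrow$(ii) has the following local and sharp form.

\begin{thm}\label{T2}
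Let $D$ be a bounded domain with $C^k$ boundary and let $z_0$ be a strongly pseudoconvex boundary point. As $z\to z_0$, uniformly for $|v|=1$,
\[
\big(\de+|v_N|^2\big)^2\Big(R(z,v)+\frac1{n-1}\Big)=
\begin{cases}o(\de)&\text{if }k=2,\\ o(\de^2)&\text{if }k=3,\\ O(\de^3)&\text{if }k=4.\end{cases}
\]
On the strongly convex domain $D_d=\{|z-e_n|^2+2|z_1|^d<1\}$, $2<d\le4$, there is a constant $\gamma_d>0$ such that
\begin{equation}\label{sharp}
R(te_n,e_1)+\frac1{n-1}\sim-\gamma_d\,t^{d-3}\qquad(t\to0^+).
\end{equation}
\end{thm}

\no So $C^2$ suffices for normal directions and $C^3$ for all directions, and for $C^4$ boundaries the error is $O(\de)$. Taking $d=3$ shows that $C^3$ cannot be replaced by $C^{2,1}$. Taking $d=4$ shows that the rate $O(\de)$ is optimal even for real analytic boundaries.

Theorem \ref{T1} leaves open what happens in normal directions at weakly pseudoconvex points. To answer this, define for a complex polynomial $F$ of degree at most $n$
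\[
\mathcal A(F)=\frac{\int_\R(1-is)^2F''(is)(1+s^2)^{-n-1}ds}{\int_\R(1+s^2)^{-n-1}ds},\qquad
\mathcal B(F)=\frac{2\int(|\theta|+\theta_1)\big|F(-\tfrac{\pa}{\pa\theta_1})e^{-|\theta|}\big|^2d\theta}{\int e^{-2|\theta|}d\theta},
\]
where $\theta$ ranges over $\R^{2n-1}$. The form $\mathcal B$ is positive definite, and we put
\[
M_n=\max_{F\neq0}\frac{|\mathcal A(F)|^2}{\mathcal B(F)},\qquad \kappa_n=\frac{M_n-2}{2n-2}.
\]
We shall see that $\kappa_n>0$ and $\kappa_2=1/9$.

\begin{thm}\label{T3}
Let $D\subset\C^n$ be a $C^\infty$-smoothly bounded pseudoconvex domain.
\begin{enumerate}
\item Every cluster value of $R_N$ at $\pa D$ lies in $[-\frac1{n-1},\kappa_n]$.
\item If $z_0\in\pa D$ has D'Angelo type at most $4$, then $R_N(z)=-\frac1{n-1}+O(\de)$ as $z\to z_0$.
\end{enumerate}
Both statements are sharp.
\begin{enumerate}
\item[(3)] There is such a domain, with real analytic boundary, for which the cluster set of $R_N$ at one boundary point is all of $[-\frac1{n-1},\kappa_n]$.
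\item[(4)] For large $C_0$, the origin is a point of type $6$ of the smoothly bounded pseudoconvex domain $\{C_0|z|^6<2\Re(z_n+z_1z_n^2)\}$, and
\[
\liminf_{t\to0^+}R_N(te_n)\ge-\frac1{n-1}+\frac{2(n-1)(2n+1)}{(2n-1)(n+1)}>0 .
\]
\end{enumerate}
\end{thm}

The obstacle in \cite{BV,B2} is the regularity of the normalised Robin function $\la=\La\psi^{2n-2}$, where $\psi$ is a defining function. It is $C^2$ up to the boundary by \cite{LY}, and \cite{B3} records that $C^3$ regularity was not known. We work with the harmonic radius $r=(-\La)^{-1/(2n-2)}$ (see \cite{BF}).

\begin{thm}\label{T4}
Let $D\subset\C^n$ be a bounded domain with $C^k$ boundary, $2\le k\le2n$. Then $r\in C^k(\ov D)$, with $r=0$ and $|\pa r|=1$ on $\pa D$, and $\de^j|\nabla^{k+j}r|\to0$ at $\pa D$ for every $j\ge1$. If $\pa D$ and $\psi$ are $C^\infty$, then $\la\in C^{2n-1}(\ov D)$.
\end{thm}

\no For $C^\infty$ boundaries, Engli\v s \cite{E} has described the boundary singularities of general singular Green kernels by means of the Boutet de Monvel calculus. Our proof combines the rescaling of \cite{LY} with weighted $L^2$ estimates, and it allows finite smoothness.

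Finally, the $\La$-metric is complete on strongly pseudoconvex domains and on smoothly bounded convex domains \cite{LY}. Theorem \ref{T4} shows that this does not extend to all pseudoconvex domains.

\begin{thm}\label{T5}
For each $n\ge2$ there is a $C^\infty$-smoothly bounded pseudoconvex domain in $\C^n$ whose $\La$-metric is not complete.
\end{thm}

\section{Regularity of $\la$}

\no Throughout, $m=2n$ and $\sigma$ is the area of the unit sphere of $\R^m$. Subscripts denote complex derivatives, also along constant vectors, and $|\pa f|^2=\sum|f_\al|^2$. We write $z=(\xi,x)$, where $z_n=x+iy$ and $\xi=(z',y)\in\R^{m-1}$, and we put $e=e_n$ and $\HH=\{x>0\}$. The harmonic radius of $\HH$ is $2x$, and that of the ball $B(e,1)$ is $1-|z-e|^2$.

For $q=(\xi,x)\in\HH$ and $\eta\in\pa\HH$ we have $|\pa G_\HH(\eta,q)|=(m-2)x(x^2+|\eta-\xi|^2)^{-n}$. Since $\int(1+|\eta|^2)^{-m}d\eta=2^{-m}\sigma$,
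\begin{equation}\label{P}
\PP u(q):=\frac{2(2x)^{m-1}}{(m-2)^2\sigma}\int_{\pa\HH}u\,|\pa G_\HH(\cdot,q)|^2\,dS=\int u(\xi+x\eta)\,d\omega(\eta),
\end{equation}
where $\omega$ is the probability measure on $\R^{m-1}$ proportional to $(1+|\eta|^2)^{-m}d\eta$.

Call $f\in C^1(\R^{m-1})$ \emph{admissible} if $f(0)=0$ and $\sup|\nabla f|<\ep_0$, where $\ep_0$ is a small dimensional constant. Let $G_f$, $\La_f$, $r_f$ be the Green function, Robin function and harmonic radius of $\Om_f=\{x>f(\xi)\}$. Fix a smooth function $\chi$ equal to $0$ on $B(e,1/2)$ and to $1$ outside $B(e,3/4)$. The map $\Psi(z)=z+\chi(z)f(\xi)e$ is a bi-Lipschitz diffeomorphism of $\HH$ onto $\Om_f$. It transforms the Laplacian into $\operatorname{div}((I+A_f)\nabla)$, where
\[
A_f=(\det\Psi')\,\Psi'^{-1}\Psi'^{-T}-I=\beta(\nabla(\chi f))
\]
for a smooth function $\beta$ with $\beta(0)=0$. Thus $A_f$ is symmetric, is $O(\ep_0)$, and vanishes on $B(e,1/2)$.

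Let $\Pi$ be the orthogonal projection of $L^2(\HH,\R^m)$ onto the gradients of functions in the homogeneous Sobolev space $\dot H^1_0(\HH)$. For $q\in B(e,1/4)$, let $\Xi_q$ equal $\nabla G_\HH(\cdot,q)$ outside $B(e,1/2)$ and $0$ inside. The function $w=G_f(\Psi(\cdot),q)-G_\HH(\cdot,q)$ lies in $\dot H^1_0(\HH)$ and solves
\[
\Delta w=-\operatorname{div}\big(A_f(\Xi_q+\nabla w)\big).
\]
Hence $\Xi_q+\nabla w=(I+\Pi A_f)^{-1}\Xi_q$, and Green's formula for $w(q)$ gives
\begin{equation}\label{res}
\La_f(q)=\La_\HH(q)-\frac1{(m-2)\sigma}\big\langle A_f(I+\Pi A_f)^{-1}\Xi_q,\Xi_q\big\rangle .
\end{equation}

Let $L^2_s$ be the $L^2$ space on $\HH$ with weight $(1+|z|)^s$. After reflection in $\pa\HH$, $\Pi$ is a matrix of second order Riesz transforms. These are bounded on $L^2$ with any $A_2$ weight \cite{CF}, so $\Pi$ is bounded on $L^2_s$ for $|s|<m$. Put $S=m-1/2$ and choose $\ep_0$ so that $\|\Pi A_f\|\le1/2$ on $L^2_s$ for all $|s|\le S$. All $q$-derivatives of $\Xi_q$ are $O((1+|z|)^{-m})$, so $q\mapsto\Xi_q$ is smooth with values in $L^2_S$.

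\begin{lem}\label{param}
Let $l\le m-1$, and let $f_\tau$ be admissible functions depending on a Euclidean parameter $\tau$. Suppose that for $|\al|\le l$ the derivatives $\pa_\tau^\al\nabla f_\tau(\xi)$ are continuous in $(\tau,\xi)$ and are $O((1+|\xi|)^{|\al|})$. Then every $q$-derivative of $r_{f_\tau}(q)$ is a $C^l$ function of $\tau$.
\end{lem}

\begin{proof}
The derivatives $\pa^\al_\tau A_{f_\tau}$ are continuous and $O((1+|z|)^{|\al|})$. So for $j\le l$ and $\ep>0$, multiplication by $A_{f_\tau}$ is a $C^j$ function of $\tau$ in the norm of operators $L^2_s\to L^2_{s-2j-\ep}$. Differentiate $A_{f_\tau}(I+\Pi A_{f_\tau})^{-1}$ up to $l$ times by the resolvent identity. Each term is a product of such multipliers, of total order at most $l$, and of operators uniformly bounded on every $L^2_s$, $|s|\le S$. The total loss of weight is at most $2l+\ep$, which is less than $2S$ for small $\ep$. Hence this operator is $C^l$ in $\tau$ as a map $L^2_S\to L^2_{-S}$. Now use (\ref{res}).
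\end{proof}

\begin{lem}\label{loc}
Suppose $D$ has $C^2$ boundary and coincides with $\Om_f$ near $0$. Then $|\nabla^j(r-r_f)|\le C_j\de^{m+1-j}$ near $0$, for all $j\ge0$.
\end{lem}

\begin{proof}
Near $(0,0)$ the function $G(z,q)-G_f(z,q)$ is harmonic in each variable and vanishes when either variable lies on $\pa D$. It is bounded there by the maximum principle, since both Green functions are at most $|z-q|^{2-m}$. An exterior ball barrier, applied in each variable in turn, shows that it is $O(\de(z)\de(q))$. Interior estimates for harmonic functions give $\nabla^j(\La-\La_f)=O(\de^{2-j})$, and also $\nabla^j\La=O(\de^{2-m-j})$. Since $-\La\approx\de^{2-m}$, the lemma follows.
\end{proof}

\no\textit{Proof of theorem \ref{T4}.} Move a given boundary point to $0$, with inner normal $e$. Cutting off the graph function, we find an admissible, compactly supported $f\in C^k$ with $D=\Om_f$ near $0$. By lemma \ref{loc} we may replace $r$ by $r_f$. For $\tau=(\xi_0,t)$, let $f_\tau$ be the admissible function with
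\[
\nabla f_\tau(\xi)=\nabla f(\xi_0+t\xi).
\]
Lemma \ref{param} applies with $l=k-1$, also across $t=0$. For $t>0$ we have $r_f((\xi_0,f(\xi_0))+tq)=t\,r_{f_\tau}(q)$. So at $p=(\xi_0,f(\xi_0)+t)$,
\begin{equation}\label{tj}
t^{j-1}\nabla^jr_f(p)=\nabla^j_q\,r_{f_\tau}(e)\qquad(j\ge0),
\end{equation}
and the right side is a $C^{k-1}$ function of $p$ up to the boundary.

The case $j=1$ gives $r_f\in C^k$. At $t=0$ the domain $\Om_{f_\tau}$ is a half space, so $|\pa r_f|=1$ on the boundary. Next, apply Leibniz' rule to the bounded function $\nabla^{k-1}(t^j\nabla^{j+1}r_f)$, regarding $t$ as a $C^k$ function of $p$. Induction on $j$ shows that $t^j\nabla^{k+j}r_f$ is bounded for every $j$. The oscillation of $\nabla^kr_f$ on $B(p,t/2)$ tends to $0$ with $t$, so interpolation on this ball gives $t^j\nabla^{k+j}r_f\to0$.

Finally let $\pa D$ be $C^\infty$, and take $k=m$. By (\ref{tj}) with $j=0$ and lemma \ref{loc}, $r/t$ is positive and $C^{m-1}$ up to the boundary. Hence $\la=-(\psi/r)^{m-2}$ is $C^{m-1}$ up to the boundary. \hfill$\square$

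\medskip

The next expansion will give (\ref{sharp}).

\begin{lem}\label{exp}
Let $r$ be the harmonic radius of $D_d$, $2<d\le4$, and let $u=|z_1|^d$. As $t\to0^+$,
\[
r(tq)=1-|tq-e|^2-2t^d\,\PP u(q)+o(t^d)\quad\text{in }C^\infty(B(e,1/4)).
\]
\end{lem}

\begin{proof}
Near $0$, the ball $B(e,1)$ and $D_d$ are given by admissible functions $f^0$ and $f^1$ with $\nabla(f^1-f^0)=\nabla u+o(|\xi|^{d-1})$. Let $A^i_t$ be the matrix associated with $f_t^i(\xi)=f^i(t\xi)/t$. Then $A^i_t\to0$ pointwise and boundedly, so $(I+\Pi A^i_t)^{-1}\Xi_q\to\Xi_q$ in $L^2_S$. The matrices $t^{1-d}(A^1_t-A^0_t)$ are $O((1+|z|)^{d-1})$, where $d-1<S$. They converge pointwise to $A=(\operatorname{div}V)I-V'-V'^T$, where $V=\chi ue$. By (\ref{res}) and the resolvent identity,
\[
(m-2)\sigma\,(\La_{f^0_t}-\La_{f^1_t})(q)=\big\langle(A^1_t-A^0_t)(I+\Pi A^0_t)^{-1}\Xi_q,\,(I+\Pi A^1_t)^{-1}\Xi_q\big\rangle .
\]
This equals $t^{d-1}(\langle A\Xi_q,\Xi_q\rangle+o(1))$, together with all $q$-derivatives. With $G=G_\HH(\cdot,q)$, the function $A\nabla G\cdot\nabla G$ is the divergence of $|\nabla G|^2V-2(V\cdot\nabla G)\nabla G$. So $\langle A\Xi_q,\Xi_q\rangle=\int_{\pa\HH}u|\nabla G|^2dS$, and (\ref{P}) gives $r_{f^1_t}-r_{f^0_t}=t^{d-1}(-2\PP u+o(1))$. Multiply by $t$ and use lemma \ref{loc}, noting that $m+1>d$.
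\end{proof}

\section{Curvature at strongly pseudoconvex points}

\no Put $\phi=-\log r$ and $h_{i\ov j}=\phi_{i\ov j}$, and write
\[
h(v)=h(v,v)=|\phi_v|^2-r_{v\ov v}/r .
\]
Then $g=(2n-2)h$, so the holomorphic sectional curvature of $h$ is $R^h=(2n-2)R$. The following identity is a form of the classical computation for metrics with potential $-\log r$ (cf.\ \cite{Kl,CY}).

\begin{lem}
Wherever $h$ is positive definite,
\begin{equation}\label{curv}
\big(R^h(z,v)+2\big)h(v)^2=\frac{r_{v\ov vv\ov v}}r-\frac{|r_{vv}|^2}{r^2}+\Big|\ov\pa\Big(\frac{r_{vv}}r\Big)\Big|_h^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $s=r_{vv}/r$. Then $\phi_{vv}=\phi_v^2-s$ and $\phi_{vv\ov w}=2\phi_vh(v,w)-s_{\ov w}$. Therefore
\begin{align*}
|\ov\pa\phi_{vv}|_h^2&=4|\phi_v|^2h(v)-4\Re(\phi_{\ov v}s_{\ov v})+|\ov\pa s|_h^2,\\
\phi_{vv\ov v\ov v}&=2h(v)^2+4|\phi_v|^2h(v)-2\phi_v\ov{s_{\ov v}}-s_{\ov v\ov v}.
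\end{align*}
The first line minus the second is $R^h(z,v)h(v)^2$. It equals $-2h(v)^2+s_{\ov v\ov v}-2\phi_{\ov v}s_{\ov v}+|\ov\pa s|^2_h$. Differentiating $r_{vv}=rs$ twice gives $r_{vv\ov v\ov v}/r=s_{\ov v\ov v}-2\phi_{\ov v}s_{\ov v}+|s|^2$.
\end{proof}

\no\textit{Proof of theorem \ref{T2}.} By theorem \ref{T4}, $-r$ is a $C^2$ defining function on $\ov D$. So $-r_{v\ov v}+C|r_v|^2\ge c|v|^2$ near $z_0$. Also $|r_v|=|v_N|+O(\de|v|)$. Hence, near $z_0$,
\begin{equation}\label{low}
h(v)\ge c\big(\de^{-1}|v|^2+\de^{-2}|v_N|^2\big).
\end{equation}
In particular $|\al|_h^2\le C\de|\al|^2$ for covectors $\al$. Let $N$ be a unit vector with $r_N=|\pa r|$ at $z$. The formula for $h$ gives
\[
\phi_w=-\frac r{r_N}h(w,N)-\frac{r_{w\ov N}}{r_N}\qquad(w\in\C^n).
\]
The last term is a covector of bounded Euclidean length, and $r^2h(N)/r_N^2=1+O(\de)$. It follows that
\[
|\ov\pa\phi|_h^2=1+O(\de),\qquad|\langle\al,\ov\pa\phi\rangle_h|\le C\de|\al| .
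\]
Now
\begin{equation}\label{ds}
r\,\ov\pa(r_{vv}/r)=\ov\pa r_{vv}+r_{vv}\ov\pa\phi .
\end{equation}
So for $|v|=1$ the last term of (\ref{curv}) is $|r_{vv}|^2/r^2+O(\de^{-1}(1+|\nabla^3r|^2))$, and its main part cancels the middle term. By (\ref{low}),
\[
\big(\de+|v_N|^2\big)^2\,|R^h(z,v)+2|\le C\de^3\big(1+|\nabla^3r|^2+|\nabla^4r|\big).
\]
By theorem \ref{T4} the last factor is $o(\de^{-2})$, $o(\de^{-1})$ and $O(1)$ for $k=2,3,4$ respectively. This proves the three estimates.

For $D_d$, take $z=te$ and $v=e_1$. Lemma \ref{exp} gives $r\sim2t$, $h(v)\sim1/(2t)$, $r_{11}=O(t^{d-2})$, $\ov\pa r_{11}=O(t^{d-3})$ and
\[
r_{1\ov11\ov1}\sim-2c_dt^{d-4},\qquad c_d=\frac{d^2(d-2)^2}{16}\int|z_1|^{d-4}d\omega\in(0,\infty).
\]
The last two terms of (\ref{curv}) are $O(t^{2d-7})=o(t^{d-5})$. So $R^h+2\sim-4c_dt^{d-3}$, which is (\ref{sharp}). \hfill$\square$

\section{Domains with curvature bounded below}

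\no From now on $D$ is $C^\infty$-smoothly bounded and pseudoconvex. Let $\psi$ be a defining function with $|\pa\psi|=1$ on $\pa D$, and let $\mathcal L$ be its Levi form. We use the standard estimates \cite{Kr,W}
\begin{equation}\label{green}
G(z,p)\le\frac{C\de(p)}{|z-p|^{m-1}},\qquad|\pa_\z G(\z,p)|\approx\frac{\de(p)}{|\z-p|^{m}}\quad(\z\in\pa D).
\end{equation}

Fix $p\in D$ and a vector field $X(z)=a+b(z-p)$, with $a\in\C^n$ and $b\in\C$. For small $t\in\C$, the domain $D(t)=\{z:z+tX(z)\in D\}$ has harmonic radius $r^t(z)=r(z+tX(z))/|1+tb|$. Put
\[
\dot r=\pa_tr^t|_{t=0}=Xr-\tfrac b2r,\qquad u=Xr|_{\pa D}=-X\psi|_{\pa D}.
\]
The vectors $Y_\al=\psi_\al X-(X\psi)e_\al$ are complex tangent to $\pa D$, so $K=\sum_\al\mathcal L(Y_\al,Y_\al)\ge0$ on $\pa D$. The function $\Phi=\pa_tG_{D(t)}(\cdot,p)|_{t=0}$ is harmonic on $D$, with boundary values $u|\pa G(\cdot,p)|$. For this family, Hadamard's formula and the second variation formula of \cite{LY} (see also \cite[(1.1)]{KLY}) state that at $t=0$
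\begin{align*}
\pa_t\La_{D(t)}(q)&=\frac1{(n-1)\sigma}\int_{\pa D}u\,|\pa G(\cdot,q)|^2dS,\\
-\pa_t\pa_{\ov t}\La_{D(t)}(p)&=\frac1{(n-1)\sigma}\Big(\int_{\pa D}K|\pa G(\cdot,p)|^2dS+4\int_D|\ov\pa\Phi|^2dV\Big).
\end{align*}
In terms of $r$ and $h$ these become
\begin{gather}
\dot r(q)=\frac{2r(q)^{m-1}}{(m-2)^2\sigma}\int_{\pa D}u\,|\pa G(\cdot,q)|^2dS,\label{v1}\\
h_p(a)+(m-2)\Big|\frac{\dot r(p)}{r(p)}\Big|^2=I+J,\label{v2}
\end{gather}
where
\[
I=\frac{2r(p)^{m-2}}{(m-2)^2\sigma}\int_{\pa D}K|\pa G(\cdot,p)|^2dS,\qquad J=\frac{8r(p)^{m-2}}{(m-2)^2\sigma}\int_D|\ov\pa\Phi|^2dV .
\]
By (\ref{green}), with $\de=\de(p)$,
\begin{equation}\label{I}
I\approx\de^m\int_{\pa D}K(\z)|\z-p|^{-2m}dS .
\end{equation}
Call $X$ \emph{adapted} if $\dot r(p)=0$, that is, if $b=-2\phi_a(p)$. Let $\mu(z)$ be the least eigenvalue of $h$ at $z$ relative to the Euclidean metric.

\begin{lem}\label{basic}
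\begin{enumerate}
\item If $X$ is adapted, then $h_p(a)\ge c\de^m(|a|^2+|b|^2)$. If also $p$ is near $\pa D$, the mean of $K$ over $\pa D\cap B(\pi(p),\de)$ is at most $C\de\,h_p(a)$.
\item $|\phi_a|^2\le2h(a)+C|a|^2$ on $D$.
\item $\mu$ is bounded along the inner normal at any weakly pseudoconvex point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The integral $\int K\,dS$ is a nonnegative Hermitian form on the $(n+1)$-dimensional space of fields $X$. If it vanishes, then all $Y_\al$ vanish on the nonempty open set of strongly pseudoconvex points. Since $n\ge2$, this forces $X\psi=0$ and then $X=0$ on that set, so $X\equiv0$. Thus the form is definite. Both claims now follow from (\ref{v2}) and (\ref{I}).

(2) Pseudoconvexity gives $r_{a\ov a}\le C|a||r_a|$ on $\pa D$. As $r\in C^3(\ov D)$, we get $r_{a\ov a}\le C(|a||r_a|+r|a|^2)$ on $D$. So $h(a)\ge|\phi_a|^2-C|a||\phi_a|-C|a|^2$.

(3) If $w$ is a null vector of the Levi form at the point, then $r_w$ and $r_{w\ov w}$ are $O(\de)$ along the normal. So $h(w)$ is bounded there.
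\end{proof}

The next lemma is the computation behind the Schwarz lemma of Chen, Cheng and Lu \cite{CCL}. We cannot assume completeness, and will instead use barriers of Diederich--Forn\ae ss type \cite{DF1}.

\begin{lem}\label{max}
Suppose $R^h\ge-\Gamma$. Let $\theta$ be smooth, let $\theta-\log\mu$ have a local maximum at $z$, and let $w$ be a unit vector with $h_z(w)=\mu(z)$. Then $\theta_{w\ov w}(z)\le\Gamma\mu(z)$.
\end{lem}

\begin{proof}
Let $\gamma$ be the straight complex line, in holomorphic normal coordinates for $h$, with $\gamma(0)=z$ and $\gamma'(0)=w$. At $t=0$ we have $\pa_t\pa_{\ov t}\log h(\gamma')=-R^h(z,w)h(w)\le\Gamma\mu(z)$. The function $\theta\circ\gamma+\log|\gamma'|^2-\log h(\gamma')$ is at most $(\theta-\log\mu)\circ\gamma$, with equality at $0$. So it has a local maximum at $0$. Since $\log|\gamma'|^2$ is subharmonic, the lemma follows.
\end{proof}

\no\textit{Proof of theorem \ref{T1}.} Theorem \ref{T2} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume $R^h\ge-\Gamma$ with $\Gamma>0$. After a dilation, $D\subset B(0,1)$, so that $r\le1$ and $\phi\ge0$.

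\textit{Step 1: $\mu$ is bounded below by a positive constant.} Let $V=\exp(\eta\phi-|z|^2/4)$. At a point where $\mu\le1$, and for $w$ as in lemma \ref{max}, lemma \ref{basic}(2) gives
\[
V_{w\ov w}/V\le\eta-\tfrac14+2\eta^2(2+C)+\tfrac18\le0,
\]
if $\eta>0$ is fixed small enough. Let $\theta=(\Gamma+1)|z|^2-\ep V$ with $\ep>0$. Since $\mu\ge c\de^m$ and $V\approx\de^{-\eta}$, the function $\theta-\log\mu$ attains its maximum in $D$. If $\mu\le1$ at the maximum, lemma \ref{max} gives $\Gamma+1\le\Gamma$. So $\mu>1$ there, and hence $\theta-\log\mu\le\Gamma+1$ on $D$. Letting $\ep\to0$ gives $\log\mu\ge-\Gamma-1$.

By lemma \ref{basic}(2) we now have $|\phi_a|^2\le Ch(a)$. Decreasing $\eta$, we may therefore assume that $-r^\eta=-\exp(-\eta\phi)$ is plurisubharmonic.

\textit{Step 2.} Suppose the compact set $W$ of weakly pseudoconvex points is nonempty, and choose $z_0\in W$ with $|z_0|$ maximal. By lemma \ref{basic}(3), $\mu\le C_1$ on the inner normal at $z_0$. Fix $M>3(\Gamma+1)C_1$. For $T>0$ and $0<\ep<1$, let
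\[
\theta=M(|z|^2-|z_0|^2)-Tr^\eta-\ep\phi .
\]
By Step 1, $\theta-\log\mu$ attains its maximum at some $z_T\in D$. Testing on the normal at $z_0$, we can choose $\ep=\ep(T)$ so small that this maximum is at least $-\log C_1-1$. Thus
\begin{equation}\label{zT}
\log\mu(z_T)+Tr(z_T)^\eta\le\log C_1+1+M(|z_T|^2-|z_0|^2).
\end{equation}
Let $T\to\infty$. By (\ref{zT}) and Step 1, $z_T\to\pa D$ and $\mu(z_T)$ stays bounded. By (\ref{low}), every cluster point of $z_T$ lies in $W$. So $\limsup|z_T|\le|z_0|$, and (\ref{zT}) gives $\limsup\mu(z_T)\le3C_1$. But lemma \ref{max} gives $M-\ep\mu(z_T)\le\Gamma\mu(z_T)$. This contradicts the choice of $M$. \hfill$\square$

\section{Curvature in normal directions}

\no Let $v$ be the unit inner normal at $\pi(p)$. Then $h_p(v)=r^{-2}(1+O(\de))$. Since $r\in C^4(\ov D)$, (\ref{curv}) gives
\begin{equation}\label{E}
(2n-2)R_N(p)+2=(1+O(\de))E(p)+O(\de^2),
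\end{equation}
where
\[
E(p)=r^4\max_{a\ne0}\frac{|\pa_a(r_{\ov v\ov v}/r)|^2}{h_p(a)}\ge0 .
\]
This already proves the lower bound in theorem \ref{T3}(1).

\medskip

\no\textit{Proof of theorem \ref{T3}(2).} By (\ref{ds}) and lemma \ref{basic}(2), $E\le C\de^2(1+1/\mu)$. So it suffices to prove $\mu\ge c\de$ near $z_0$. Suppose instead that $p_\nu\to z_0$, $|a_\nu|=1$ and $h_{p_\nu}(a_\nu)=o(\de_\nu)$, where $\de_\nu=\de(p_\nu)$. Let $X_\nu$ be the corresponding adapted fields. By lemma \ref{basic}(2), the $b_\nu$ are bounded and $r_{a_\nu}(p_\nu)\to0$. So a subsequence of $X_\nu$ converges to $X=a+b(z-z_0)$, where $a$ is a unit complex tangent vector at $z_0$.

By lemma \ref{basic}(1), the mean of $K_\nu\ge0$ over $\pa D\cap B(\pi(p_\nu),\de_\nu)$ is $o(\de_\nu^2)$. The $K_\nu$ are bounded in $C^3$, so by Taylor's formula their $2$-jets at $\pi(p_\nu)$ tend to $0$. Hence the function $K$ of $X$ is $O(|\z-z_0|^3)$.

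Choose unitary coordinates in which $e_n$ is normal at $z_0$. Along the complex plane $z_0+\operatorname{span}(a,e_n)$, the field $Y_n$ is tangent to that plane. It is nonzero at $z_0$, and $0\le\mathcal L(Y_n,Y_n)\le K$. So the Levi form of the slice of $\pa D$ by this plane has zero $2$-jet at $z_0$. But at a point of type $d$ of a hypersurface in $\C^2$, some derivative of order $d-2$ of the Levi form is nonzero \cite{Ko,BG}. So the slice, and hence $\pa D$, has type greater than $4$ at $z_0$, a contradiction. \hfill$\square$

\medskip

For the remaining assertions we rescale to the half space. Let $u$ be a complex polynomial on $\pa\HH=\R^{m-1}$ of degree at most $n+1$. Let $\Phi_u$ be the bounded harmonic function on $\HH$ with boundary values $(m-2)u(\xi)(1+|\xi|^2)^{-n}$, and put
\[
\ell(u)=(\PP u)_{\ov n\ov n}(e),\qquad Q(u)=\frac{2^{m+1}}{(m-2)^2\sigma}\int_\HH|\ov\pa\Phi_u|^2dV\in[0,\infty].
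\]

\begin{lem}\label{model}
\begin{enumerate}
\item If $u=F(iy)$ with $\deg F\le n$, then $4\ell(u)=\mathcal A(F)$ and $4Q(u)=\mathcal B(F)$.
\item If $u\ne0$ is holomorphic in $z'$, then $Q(u)>0$ and $4|\ell(u)|^2\le M_nQ(u)$.
\item Let $N=2n-1$ and $F_0(s)=s^2-2s/N+1/N$. Then
\[
\frac{|\mathcal A(F_0)|^2}{\mathcal B(F_0)}=\frac{2(N-1)^2(N+2)}{N(N+3)}>2,
\]
and $F_0$ maximises this ratio among polynomials of degree at most $2$. In particular $\kappa_n>0$, $M_2=20/9$ and $\kappa_2=1/9$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be dual to $\xi$, with $\theta_1$ dual to $y$. The Fourier transform of $(1+|\xi|^2)^{-n}$ is $\frac\sigma2e^{-|\theta|}$, and the derivatives of $e^{-|\theta|}$ of order at most $n+1$ are integrable. For $f=e^{i\theta\cdot\xi-x|\theta|}$ we have
\[
\int_0^\infty|\ov\pa f|^2dx=\frac{(|\theta|+\theta_1)^2+|\theta|^2-\theta_1^2}{8|\theta|}=\frac{|\theta|+\theta_1}4 .
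\]
Apply Plancherel's theorem to $\ov\pa\Phi_u$, and also to $(1+|\xi|^2)^{-n}$, whose square has integral $2^{-m}\sigma$. This gives
\begin{equation}\label{Q}
Q(u)=\frac{\int(|\theta|+\theta_1)\,|u(i\pa_\theta)e^{-|\theta|}|^2d\theta}{2\int e^{-2|\theta|}d\theta}.
\end{equation}
In particular $Q(u)>0$ for $u\neq0$.

(1) The second identity is (\ref{Q}). The $y$-marginal of $\omega$ is the probability measure $\omega_1$ proportional to $(1+s^2)^{-n-1}ds$. So $\PP u=\int F(iy+ixs)\,d\omega_1(s)$, and applying $\frac14(\pa_x+i\pa_y)^2$ at $e$ gives the first identity.

(2) The average of $u$ over the rotations $z'\mapsto e^{i\vartheta}z'$ is $u_0=u(0,y)=F(iy)$ for some polynomial $F$. These rotations preserve $\ell$ and the convex functional $Q$. So $\ell(u)=\ell(u_0)$ and $Q(u)\ge Q(u_0)$. If $\deg F\le n$, use (1). If $\deg F=n+1$, the leading singularity of $F(-\pa_{\theta_1})e^{-|\theta|}$ at $0$ is a nonzero multiple of $\pa_{\theta_1}^{n+1}|\theta|$. This is homogeneous of degree $-n$, so $Q(u_0)=\infty$ by (\ref{Q}).

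(3) Put $\rho=|\theta|$ and $\tau=\theta_1/\rho$. For $F=1,s,s^2$, the function $e^{\rho}F(-\pa_{\theta_1})e^{-\rho}$ equals $1$, $\tau$, $\tau^2-(1-\tau^2)/\rho$. The spherical means of $\tau^2$ and $\tau^4$ are $1/N$ and $3/(N(N+2))$. Integrating in polar coordinates, the Gram matrix of $\mathcal B$ in the basis $1,s,s^2$ is
\[
\begin{pmatrix}N&1&\frac{2-N}N\\[2pt]1&1&\frac1N\\[2pt]\frac{2-N}N&\frac1N&\frac{3N+8}{N(N+2)}\end{pmatrix}.
\]
So $F_0$ is $\mathcal B$-orthogonal to $1$ and $s$, on which $\mathcal A$ vanishes, and $\mathcal B(F_0)=\frac{2(N+3)}{N(N+2)}$. Finally $\int s^2d\omega_1=1/N$, so $\mathcal A(F_0)=2(N-1)/N$.
\end{proof}

Now let $p_\nu\to\pa D$. Let $T^\nu$ be a complex similarity of ratio $1/\de_\nu$ that takes $\pi(p_\nu)$ to $0$ and $p_\nu$ to $e$. The domains $D^\nu=T^\nu(D)$ converge smoothly to $\HH$ on compact sets. We mark objects on $D^\nu$, with base point $e$, by a superscript $\nu$. The quantities $E$, $h(a)$, $I$, $J$ are invariant under complex similarities. Functions on $\pa D^\nu$ are read in the coordinate $\xi$ on compact sets.

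\begin{lem}\label{scale}
Let $X^\nu=a^\nu+b^\nu(z-e)$. Suppose $|u^\nu|\le C(1+|\z|)^{n+3/2}$ on $\pa D^\nu$, and that $u^\nu$ converges locally smoothly to a polynomial $u$ of degree at most $n+1$. Then:
\begin{enumerate}
\item $(r^\nu)^4\,|\pa_{a^\nu}(r^\nu_{\ov n\ov n}/r^\nu)|^2\to4|\ell(u)|^2$ at $e$;
\item $\liminf J^\nu\ge Q(u)$;
\item if also $|\nabla^iu^\nu|\le C(1+|\z|)^{n-i}$ for $i=0,1,2$, then $J^\nu\to Q(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{green}), for $q$ near $e$ we have $G^\nu(z,q)\le C(1+|z|)^{1-m}$ away from the pole, and $|\pa G^\nu(\z,q)|\le C(1+|\z|)^{-m}$ on $\pa D^\nu$. By Schauder estimates and uniqueness, $G^\nu(\cdot,q)\to G_\HH(\cdot,q)$ locally smoothly up to the boundary, away from $q$ (cf.\ \cite[Section 3]{B2}). By harmonicity in $q$, the same holds for all $q$-derivatives.

(1) The area of $\pa D^\nu\cap B(0,\rho)$ is at most $C\rho^{m-1}$, and $n+3/2<m+1$. So (\ref{v1}), (\ref{P}) and dominated convergence give $\dot r^\nu\to\PP u$ smoothly near $e$. On any domain,
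\[
\frac{r^t_{\ov n\ov n}}{r^t}(p)=(1+\ov{tb})^2\,\frac{r_{\ov n\ov n}}r(p+ta).
\]
Applying $\pa_t$ gives $\pa_a(r_{\ov n\ov n}/r)=\dot r_{\ov n\ov n}/r-\dot r\,r_{\ov n\ov n}/r^2$ at $p$. Since $r^\nu(e)\to2$ and $r^\nu_{\ov n\ov n}(e)=O(\de_\nu)$, (1) follows.

(2) The boundary values $u^\nu|\pa G^\nu(\cdot,e)|$ of $\Phi^\nu$ are uniformly bounded, because $n+3/2<m$. They converge locally smoothly to those of $\Phi_u$. So $\Phi^\nu\to\Phi_u$ locally smoothly, and Fatou's lemma applies.

(3) Now the boundary values are $O((1+|\z|)^{-n})$. The function $|z+e|^{-n}$ is superharmonic, since $n\le m-2$, and it is comparable to $(1+|z|)^{-n}$ on $D^\nu$. So $|\Phi^\nu|\le C(1+|z|)^{-n}$. Apply Schauder estimates, first to $G^\nu$ and then to $\Phi^\nu$, on balls of radius $c(1+|z|)$. They hold uniformly because $1+|z|\le C/\de_\nu$. We obtain $|\nabla\Phi^\nu|\le C(1+|z|)^{-n-1}$, which is square integrable on $\R^{2n}$. Dominated convergence gives (3).
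\end{proof}

\no\textit{Proof of theorem \ref{T3}(1).} Let $p_\nu\to\pa D$ and $E(p_\nu)\to E_\infty\in(0,\infty]$. By (\ref{E}) it suffices to prove $E_\infty\le M_n$. Choose $a_\nu$ attaining the maximum in $E(p_\nu)$. Let $X_\nu$ be the adapted field, normalised by $|a_\nu|+|b_\nu|=1$. The functions $u_\nu=-X_\nu\psi$ are bounded in $C^\infty(\pa D)$. Taking derivatives in graph coordinates at $\pi(p_\nu)$, put
\[
N_\nu=\de_\nu^{n+3/2}+\sum_{i=0}^{n+1}\de_\nu^i\,|\nabla^iu_\nu(\pi(p_\nu))|,\qquad X^\nu=\frac{\de_\nu}{N_\nu}\,T^\nu_*X_\nu .
\]
Then $X^\nu$ is adapted, $u^\nu=u_\nu\circ(T^\nu)^{-1}/N_\nu$, and $h^\nu(a^\nu)=\de_\nu^2\,h_{p_\nu}(a_\nu)/N_\nu^2$. By Taylor's formula and $|\z|\le C/\de_\nu$,
\[
|u^\nu|\le C(1+|\z|)^{n+1}+C\de_\nu^{1/2}|\z|^{n+2}\le C(1+|\z|)^{n+3/2}.
\]
The derivatives of $u^\nu$ of order at least $n+2$ tend to $0$. So a subsequence converges locally smoothly to a polynomial $u$ of degree at most $n+1$. By lemma \ref{scale}(1),
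\begin{equation}\label{ratio}
E(p_\nu)=\frac{4|\ell(u)|^2+o(1)}{h^\nu(a^\nu)}.
\end{equation}
Since $E_\infty>0$, the sequence $h^\nu(a^\nu)$ is bounded. Lemma \ref{basic}(1) then gives $N_\nu\ge c\de_\nu^{n+1}$. So the first term in $N_\nu$ is negligible, and $u\ne0$.

We claim that $u$ is holomorphic in $z'$. Let $Z$ be a unit complex tangent vector to $\pa D$. Since $X_\nu$ is holomorphic, $\ov Zu_\nu=-\mathcal L(X_\nu,Z)$. The normal component of $X_\nu$ has length $|u_\nu|$, and its complex tangential component is $\sum\psi_{\ov\al}Y_\al$. The Cauchy--Schwarz inequality for the semidefinite Levi form therefore gives
\[
|\ov Zu_\nu|^2\le C(K_\nu+|u_\nu|^2).
\]
By lemma \ref{basic}(1), the mean over $\pa D^\nu\cap B(0,1)$ of $|\ov\pa_bu^\nu|^2$, the squared norm of the tangential Cauchy--Riemann derivative, is at most $C\de_\nu h^\nu(a^\nu)+C\de_\nu^2$. This tends to $0$. Since $u$ is a polynomial, the claim follows.

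By (\ref{v2}) and lemma \ref{scale}(2), $\liminf h^\nu(a^\nu)\ge Q(u)$. Now (\ref{ratio}) and lemma \ref{model}(2) give $E_\infty\le M_n$. \hfill$\square$

\medskip

\no\textit{Proof of theorem \ref{T3}(3) and (4).} We treat the two cases together, with the following data and $t\to0^+$.
\begin{itemize}
\item For (3): $F$ attains $M_n$, $j=n$, $L=2n+1$ and $o_t=\sqrt t\,e_1$.
\item For (4): $F=F_0$, $j=2$, $L=3$ and $o_t=0$.
\end{itemize}
Write $F(s)=\sum_{i=0}^jc_is^i$ and put
\[
W=z_n+\sum_{i=2}^j\frac{c_i\,z_1^{2(j-i)+1}z_n^i}{2(j-i)+1},\qquad\psi_0=C_0|z|^{2L}-2\Re W,\qquad D=\{\psi_0<0\}.
\]
In case (4) this is the stated domain. Let $C_0=\ep^{1-2L}$. Then $\psi_0(\ep z)/\ep$ differs from the convex function $|z|^{2L}-2\Re z_n$ by a polynomial of degree less than $2L$ with coefficients $O(\ep)$. So for large $C_0$, $D$ is a bounded domain with real analytic boundary. It is pseudoconvex, and strongly so except at $0$. As $\Re W$ is pluriharmonic and vanishes on $\{z_n=0\}$, the type at $0$ is $2L$.

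Let $p_t=o_t+te$ and
\[
X_t=e_1+c_0t^je+c_1t^{j-1}(z-o_t).
\]
The hyperplane $\{z_n=0\}$ lies in $\{\Re W=0\}$, which has normal $e$ at $o_t$. Also, the term $C_0|z|^{2L}$ and its gradient are $o(t^j)$ within distance $O(t)$ of $o_t$. So $\de(p_t)\sim t$, and we may choose the rescaling maps to be $(z-o_t)/t+o(1)$ on such sets. Substituting $z=o_t+t\z$, we find
\[
t^{-j}X_tW\to\sum_{i=2}^jc_i\z_n^i+c_0+c_1\z_n=F(\z_n).
\]
On $\pa D$ we have $u_t=-X_t\psi_0/|\pa\psi_0|$, and $|\pa\psi_0(0)|=1$. Take any sequence $t=t_\nu\to0$, and let $X^\nu=\de_\nu^{1-j}T^\nu_*X_t$. Then $u^\nu\to F(iy)$ locally smoothly. The $u_t$ are bounded in $C^\infty(\pa D)$, so the $j$-th derivatives of $u^\nu$ are uniformly bounded. Taylor's formula gives $|\nabla^iu^\nu|\le C(1+|\z|)^{j-i}$ for $i\le2$. By lemmas \ref{scale}(3) and \ref{model}(1), $J^\nu\to\mathcal B(F)/4$.

Next, $K_t(\z)\le C|\z|^{2L-2}$ on $\pa D$. In case (3) we have $|\z|^2\le C|\z-p_t|$ on $\pa D$, and in case (4) we have $|\z|\le C|\z-p_t|$. In both cases $K_t\le C|\z-p_t|^{2j}$. Since $2j\le m$, (\ref{I}) gives $I=O(t^{2j-1})$ for $X_t$, and so $I^\nu=O(t)$.

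By (\ref{v2}), $\limsup h^\nu(a^\nu)\le\mathcal B(F)/4$. Lemma \ref{scale}(1) now gives
\[
\liminf_{t\to0^+}E(p_t)\ge|\mathcal A(F)|^2/\mathcal B(F).
\]
With (\ref{E}) and lemma \ref{model}(3), this proves (4). In case (3), together with part (1), it shows that $R_N(p_t)\to\kappa_n$. The cluster set of $R_N$ at $0$ is an interval, because $R_N$ is continuous and $D$ is locally connected at $0$. It contains $-1/(n-1)$, because strongly pseudoconvex points accumulate at $0$. This proves (3). \hfill$\square$

\section{An incomplete $\La$-metric}

\no\textit{Proof of theorem \ref{T5}.} We use the worm domain of Diederich and Forn\ae ss \cite{DF2} (see \cite{BS} for $n>2$). Let $\chi\ge0$ be a smooth convex function on $\R$ that vanishes exactly on $[-1,1]$. Let $D=\{z_1\ne0,\ \psi<0\}$, where
\[
\psi=\big|z_n-e^{i\log|z_1|^2}\big|^2+\sum_{1<\al<n}|z_\al|^2-1+\chi(\log|z_1|^2).
\]
This domain is smoothly bounded. It is pseudoconvex because $e^{2\arg z_1}\psi$ is locally plurisubharmonic. Its boundary contains the annulus $A=\{(z_1,0,\dots,0):|\log|z_1|^2|<1\}$, on which $|\pa\psi|=1$.

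By theorem \ref{T4}, $\Theta=\log(-\la)$ lies in $C^3(\ov D)$. On $A$ we have $\la=-|\pa\psi|^{2n-2}=-1$, so $\Theta$ and $\Theta_{1\ov1}$ vanish there. Consider the holomorphic curve
\[
\gamma(\z)=(e^\z,0,\dots,0,e^{2i\z}),\qquad|\Re\z|<\tfrac12,\quad s=\Im\z\ge0 .
\]
We have $-\psi\circ\gamma=e^{-2s}(2-e^{-2s})$. So $\gamma$ lies in $D$, and
\[
\log(-\La)\circ\gamma=\Theta\circ\gamma+(2n-2)\big(2s-\log(2-e^{-2s})\big).
\]
The point $\gamma(\z)$ is at distance $e^{-2s}$ from $A$, so $\Theta_{1\ov1}(\gamma(\z))=O(e^{-2s})$. The last component of $\gamma'$ is also $O(e^{-2s})$. Applying $\pa_\z\pa_{\ov\z}$ therefore gives $g(\gamma',\gamma')=O(e^{-2s})$. So the path $s\mapsto\gamma(is)$, $s\ge0$, has finite length, although it leaves every compact subset of $D$. \hfill$\square$

\end{document}
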